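\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\J}{\mathbf J}
\newcommand{\cT}{\mathcal T}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\pr}[1]{\lvert #1\rangle\langle #1\rvert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\title{Quantum Codes That Defy Expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

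\begin{abstract}
A quantum code on \(n\) sites is universal if product unitaries implement a dense set of logical gates. By the Eastin--Knill theorem, a universal code with finite-dimensional sites cannot correct one erasure, and the exact constructions known in infinite dimension have non-normalizable codewords. We settle the case of normalizable codewords in separable Hilbert spaces. For every \(n\ge2\) and every logical dimension \(d\ge2\), the largest number of erasures that a universal code can correct exactly is \(\lceil n/2\rceil-1\), the no-cloning limit. If universality is required across two or more copies of the code, the number is \(0\). The codes come from a noncommutative version of Whitmeyer's construction \cite{Whitmeyer} of random vectors with equal marginals and different constant sums.
\end{abstract}

\maketitle

\section{The transversal degree of codes}

Eastin and Knill \cite{EK} showed that a finite-dimensional quantum code that corrects the erasure of any one site cannot have a universal set of transversal gates. The heart of their proof is linearity of expectation. A continuous transversal symmetry is generated by a sum \(Q_1+\cdots+Q_n\) of local charges. Each \(Q_i\) has the same law in every codeword, so the sum has the same expectation in every codeword, and the symmetry acts on the code by phases. In infinite dimension, Hayden, Nezami, Popescu, and Salton \cite{HNPS} and Faist et al.\ \cite{Faist} escape this conclusion with codewords that cannot be normalized. The normalizable constructions \cite{Faist,WA,Yang} correct erasures only approximately, and the recent handbook \cite{Handbook} records this alternative, non-normalizable or approximate, as the state of the subject. Yet the marginal laws of three non-integrable summands do not determine the expectation of their sum (Simons \cite{Simons}), and for \(n\) summands neither do the marginals of any dimension \(k<n/2\) (Whitmeyer \cite{Whitmeyer}). Does the Eastin--Knill theorem hold for normalizable codewords in infinite dimension, and if it does not, how many erasures can a universal code correct?

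Throughout, Hilbert spaces are separable, \([n]\coloneqq\{1,\ldots,n\}\), and \(H_T\coloneqq\bigotimes_{i\in T}H_i\). A \emph{code} is an isometry \(V\colon\C^d\to H_{[n]}\), where \(d\ge2\). It \emph{corrects \(k\) erasures} if for every \(T\subseteq[n]\) with \(|T|\le k\) there is a density operator \(\sigma_T\) on \(H_T\) such that
\begin{equation}\label{eq:KL}
V^*AV=\Tr(\sigma_TA)\,I\qquad\text{for every bounded operator \(A\) on \(H_T\)}.
\end{equation}
This is the Knill--Laflamme condition \cite{KL} for exact recovery.\footnote{Nothing is lost by taking \(d\) finite. If \eqref{eq:KL} holds for single sites, choose finite-rank projections \(\pi_i\) with \(\Tr(\sigma_i\pi_i)\ge1-1/(4n)\). Then the finite-rank operator \(V^*(\pi_1\otimes\cdots\otimes\pi_n)V\) is at least \(\frac34I\).} A gate \(u\in\mathrm U(d)\) is \emph{transversal} if \((U_1\otimes\cdots\otimes U_n)V=Vu\) for some unitaries \(U_i\) on \(H_i\). The code is \emph{universal} if its transversal gates are dense in \(\mathrm U(d)\). It is \emph{\(G\)-covariant}, for a closed subgroup \(G\subseteq\mathrm U(d)\), if there are strongly continuous unitary representations \(U_i\) of \(G\) with \((U_1(g)\otimes\cdots\otimes U_n(g))V=Vg\) for all \(g\in G\).

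\begin{definition}
Let \(n,d\ge2\) and \(b\ge1\). Regard \(b\) blocks of a code \(V\) as the code \(V^{\otimes b}\) on the \(n\) sites \(H_i^{\otimes b}\). The \emph{transversal degree} \(\tau_b(n,d)\) is the largest \(k\) for which some code \(V\colon\C^d\to H_{[n]}\) corrects \(k\) erasures and has \(V^{\otimes b}\) universal.
\end{definition}

With finite-dimensional sites, all these numbers would vanish \cite[Theorem~1 and Corollary~1]{EK}. Without that restriction we have

\begin{theorem}
For all \(n,d\ge2\),
\[
\tau_1(n,d)=\left\lceil\frac n2\right\rceil-1
\qquad\text{and}\qquad
\tau_b(n,d)=0\quad(b\ge2).
\]
The first value is attained by a \(\mathrm U(d)\)-covariant code.
\end{theorem}

Thus five sites can hold any finite number of logical qubits so that every logical gate is transversal and any two erasures are corrected exactly. By composition, the same code is covariant under any unitary action of any group on its logical space. The part of the Eastin--Knill theorem that concerns separately encoded blocks, on the other hand, needs no hypothesis on dimension or energy.

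We dispose of the upper bounds first, and then give an explicit three-site code that shows how the lower bound arises. The general construction adapts the idea of \cite{Whitmeyer}. There, a finite signed measure on zero-sum words has \(k\)-marginals built from the terms \(\delta_{2a}-2\delta_a\). It trades a discrepancy at one scale for half as much at twice the scale, and a \(1\)-stable law makes this trade at all scales at once. Our charges are discrete and do not commute, so we replace zero-sum words by invariant vectors, prove a finite extension lemma for them, and make the trades one at a time.

\subsection{The upper bounds}

The bound for one block is the usual no-cloning bound \cite{CGL}.

\begin{lemma}[No cloning]\label{lem:clone}
A code on \(n\) sites corrects at most \(\lceil n/2\rceil-1\) erasures.
\end{lemma}

\begin{proof}
Otherwise \([n]\) is the disjoint union of two sets \(S,T\) that satisfy \eqref{eq:KL}. View two orthonormal codewords as Hilbert--Schmidt operators \(M_1,M_2\colon\overline{H_S}\to H_T\). The condition for \(S\) gives \(M_2^*M_1=0\), and the condition for \(T\) gives \(M_1M_1^*=M_2M_2^*=\sigma_T\). Hence \(\sigma_T^2=M_2M_2^*M_1M_1^*=0\), which is impossible.
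\end{proof}

For several blocks we compare the size of one site with the number of logical gates. Comparisons of this kind were made in finite dimension by Newman and Shi \cite{NS} and by Faist et al.\ \cite{Faist}. Our extra step is a truncation that respects every transversal gate.

Recall that the weights of a finite-dimensional representation of \(\mathrm{SU}(N)\) form a subset of \(\Z^N/\Z\1\) that is invariant under permutations of the coordinates.

\begin{lemma}\label{lem:sparse}
Each weight of a finite-dimensional representation \(K\) of \(\mathrm{SU}(N)\) has a representative in \(\Z^N\) with at most \(\log_2\dim K\) nonzero entries.
\end{lemma}

\begin{proof}
Choose a representative in which \(0\) is a most frequent entry, and let \(N_1\ge N_2\ge\cdots\) be the multiplicities of its distinct entries. Distinct rearrangements have equal coordinate sums, so they represent distinct weights. Therefore,
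\[
\dim K\ge\prod_{j\ge2}\binom{N_1+\cdots+N_j}{N_j}\ge\prod_{j\ge2}\binom{2N_j}{N_j}\ge2^{N-N_1}.\qedhere
\]
\end{proof}

\begin{proposition}[Several blocks]\label{prop:blocks}
If \(V\) corrects one erasure and \(b\ge2\), then \(V^{\otimes b}\) is not universal.
\end{proposition}

\begin{proof}
Suppose that it is. Let \(m\ge b\) and \(N\coloneqq d^m\). The transversal gates of \(V^{\otimes m}\) form a group whose closure contains all two-qudit gates. These generate \(\mathrm U(N)\) \cite{BB}, so \(V^{\otimes m}\) is universal. It also satisfies \eqref{eq:KL} at site \(i\), with the density operator \(\sigma_i^{\otimes m}\).

Fix \(\lambda\in(0,1)\), independent of \(m\), so that the spectral projection \(\pi_i\) of \(\sigma_i\) for \([\lambda,1]\) satisfies \(\Tr(\sigma_i\pi_i)\ge1-1/(4n)\) for every \(i\). Let \(\Pi_i\) be the spectral projection of \(\sigma_i^{\otimes m}\) for \([\lambda^m,1]\). Its range \(K_i\) has dimension at most \(\lambda^{-m}\). Set
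\[
W\coloneqq(\Pi_1\otimes\cdots\otimes\Pi_n)V^{\otimes m}.
\]
Since \(\Pi_i\ge\pi_i^{\otimes m}\) and \(\bigotimes_i\pi_i\ge I-\sum_i(I-\pi_i)\),
\begin{equation}\label{eq:mass}
W^*W\ge\bigl(V^*(\pi_1\otimes\cdots\otimes\pi_n)V\bigr)^{\otimes m}\ge(3/4)^mI.
\end{equation}

Suppose \((\bigotimes_iU_i)V^{\otimes m}=V^{\otimes m}u\). Taking the marginal of a codeword at site \(i\) shows that \(U_i\sigma_i^{\otimes m}U_i^*=\sigma_i^{\otimes m}\). Thus \(U_i\) commutes with \(\Pi_i\), and \((\bigotimes_iU_i)W=Wu\). It follows that the compact Lie group
\[
\Gamma\coloneqq\Bigl\{(u,U_1,\ldots,U_n)\in\mathrm U(N)\times\prod_i\mathrm U(K_i)\colon\Bigl(\bigotimes_iU_i\Bigr)W=Wu\Bigr\}
\]
projects onto a closed dense subgroup of \(\mathrm U(N)\), hence onto \(\mathrm U(N)\). The induced map of Lie algebras is surjective. The orthogonal complement of its kernel, for an invariant inner product, is an ideal that maps isomorphically onto \(\mathfrak u(N)\). As \(\mathrm{SU}(N)\) is simply connected, its inclusion in \(\mathrm U(N)\) lifts to a continuous homomorphism into \(\Gamma\). So each \(K_i\) is a representation of \(\mathrm{SU}(N)\), and \(W\) is an intertwiner.

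Put \(t\coloneqq m\log_2(1/\lambda)\), and take \(m\) large enough that \(nt+1<N\). By Lemma~\ref{lem:sparse}, we may fix for each weight of \(K_i\) a representative with at most \(t\) nonzero entries. For \(x\in[N]\), let \(M_{i,x}\) be the projection onto the sum of those weight spaces of \(K_i\) whose representative is nonzero at \(x\). Then \(\sum_xM_{i,x}\le t\,\Pi_i\).

The vector \(W\ket x\) has weight \(e_x\). If it has a nonzero component in a product of weight spaces with representatives \(\mu_1,\ldots,\mu_n\), then \(\sum_i\mu_i-e_x\) is a multiple of \(\1\) with fewer than \(N\) nonzero entries. It is therefore zero, and some \(\mu_i\) is nonzero at \(x\). Consequently,
\[
\|W\ket x\|^2\le\sum_i\bra xW^*M_{i,x}W\ket x\le\sum_i\Tr(\sigma_i^{\otimes m}M_{i,x}),
\]
where the second inequality drops the projections \(\Pi_j\), \(j\ne i\), and uses \eqref{eq:KL}. Summing over \(x\) and applying \eqref{eq:mass}, we obtain
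\[
(3d/4)^m\le nm\log_2(1/\lambda).
\]
This is false for large \(m\), because \(d\ge2\).
\end{proof}

\subsection{Infinite means and a three-site code}

Simons's theorem \cite{Simons} states that if \(X\stackrel d=X'\), \(Y\stackrel d=Y'\), and both \(X+Y\) and \(X'+Y'\) have expectations, then the two expectations agree. It tells us what a covariant code must cost.

\begin{proposition}\label{prop:means}
Let \(V\) correct \(k\ge1\) erasures. Suppose that \((\bigotimes_je^{i\theta Q_j})V=Ve^{i\theta Q}\) for all real \(\theta\), where the \(Q_j\) are self-adjoint with integer spectrum and \(Q\) is a nonscalar Hermitian matrix. Then \(\Tr(\sigma_j|Q_j|)=\infty\) for at least \(2k+1\) sites \(j\).
\end{proposition}

\begin{proof}
Encode unit eigenvectors of \(Q\) with eigenvalues \(a\ne a'\), and measure \(Q_1,\ldots,Q_n\). The outcomes are random vectors \(X,X'\in\Z^n\) with equal \(k\)-marginals and with constant sums \(a\) and \(a'\). If at most \(2k\) coordinates fail to be integrable, partition \([n]\) into sets \(A,B,C\) such that \(|A|,|B|\le k\) and the coordinates in \(C\) are integrable. Write \(X_A\coloneqq\sum_{j\in A}X_j\), and similarly for the other sums. Simons's theorem gives
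\[
a-\E X_C=\E(X_A+X_B)=\E(X'_A+X'_B)=a'-\E X'_C.
\]
But \(\E X_C=\E X'_C\), a contradiction.
\end{proof}

\begin{remark}
Our codes therefore have infinite mean absolute charge, and we do not propose them for practical fault tolerance. The measurement in the proof also shows that the main theorem contains Whitmeyer's lower bound, with integer-valued vectors.
\end{remark}

The next code shows that the first moment in Proposition~\ref{prop:means} cannot be replaced by a smaller one. Let \(M_s\) be the spin-\(s\) representation of \(\mathrm{SU}(2)\). For \(j\ge0\), define
\[
s_j\coloneqq\frac{2^j-1}{2}
\qquad\text{and}\qquad
p_j\coloneqq2^{-j-1}\prod_{l>j}\frac{2^l-1}{2^l+1}.
\]
Then
\begin{equation}\label{eq:rec}
s_{j+1}=2s_j+\tfrac12
\qquad\text{and}\qquad
(s_{j+1}+1)p_j=2s_{j+1}p_{j+1}.
\end{equation}
Each of the three sites is \(\bigoplus_jM_{s_j}\). This is a subspace of the Fock space of two bosonic modes, on which \(\mathrm{SU}(2)\) acts by passive linear optics. For \(i\in[3]\), let \(V_{j,i}\) be the isometric intertwiner from \(\C^2\) that has spin \(s_{j+1}\) at site \(i\) and spin \(s_j\) at the other two sites. By the Clebsch--Gordan rule it exists and is unique up to a phase, and the two smaller spins are coupled to total spin \(2s_j\).

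\begin{proposition}\label{prop:three}
The map \(V\coloneqq\sum_{j\ge0}\sqrt{p_j}\,(V_{j,1}+V_{j,2}+V_{j,3})\) is an \(\mathrm{SU}(2)\)-covariant code that corrects one erasure. The spin of each site has finite moments of every order \(\alpha\in(0,1)\).
\end{proposition}

\begin{proof}
The spin triples of two different summands differ in at least two positions. In particular, the summands have orthogonal ranges. By \eqref{eq:rec},
\[
3p_j=2(s_{j+1}+1)p_j-4s_jp_j=4s_{j+1}p_{j+1}-4s_jp_j,
\]
so \(3\sum_jp_j=\lim_j4s_jp_j=1\). Hence \(V\) is a covariant isometry.

Write \(\J\) for the angular momentum of \(\C^2\) and \(\J_l\) for that of site \(l\). By the Wigner--Eckart theorem, \(V_{j,i}^*\J_lV_{j,i}=c_l\J\) for scalars \(c_l\) with sum \(1\). Taking the scalar product with \(\J\) gives
\[
\tfrac34c_i=\tfrac12\left(\tfrac34+s_{j+1}(s_{j+1}+1)-2s_j(2s_j+1)\right)=\tfrac12(s_{j+1}+1).
\]
Thus \(c_i=\frac23(s_{j+1}+1)\). The other two coefficients agree, since the spin-\(2s_j\) subspace is symmetric, and so each is \(-\frac23s_j\).

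Let \(A\) be a bounded operator on site \(l\). Different summands have different spins at some site other than \(l\), so
\[
V^*AV=\sum_{j,i}p_jV_{j,i}^*AV_{j,i}.
\]
This series converges absolutely and involves only the diagonal blocks of \(A\). We may therefore assume that \(A\in\operatorname{End}M_{s_j}\) for one \(j\). The traceless part of \(V^*AV\) depends equivariantly on \(A\) and lies in a spin-\(1\) representation. By Schur's lemma, we need only check the spin-\(1\) component of \(\operatorname{End}M_{s_j}\). It is absent for \(j=0\). For \(j\ge1\) it is spanned by the components of \(\J_l\) restricted to \(M_{s_j}\), and \eqref{eq:rec} gives
\[
V^*\bigl(\J_l|_{M_{s_j}}\bigr)V=\tfrac23\bigl((s_j+1)p_{j-1}-2s_jp_j\bigr)\J=0.
\]
So \(V^*AV\) is always a scalar, which is \eqref{eq:KL}. Finally, a site has spin \(s_j\), \(j\ge1\), with probability \(p_{j-1}+2p_j\le2^{1-j}\), and \(\sum_j2^{1-j}s_j^\alpha<\infty\).
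\end{proof}

The term \(j=0\) is a three-site \(W\)-state code, as in \cite{Faist}. Each later term cancels the information leaked by its predecessor, and leaks in turn at a larger spin and with a smaller probability. We now arrange the same cancellation for every \(d\) and \(k\).

\subsection{The finite construction}

Fix \(d\ge2\), \(k\ge1\), and \(n\ge2k+1\). Let \(G\coloneqq\mathrm U(d)\), with Haar probability measure, and let \(\cT\) be the family of nonempty subsets of \([n]\) with at most \(k\) elements. For \(i\in[n]\), let \(H_i\) be the direct sum of countably infinitely many copies of every irreducible representation of \(G\), and fix an invariant unit vector \(o_i\in H_i\). We add two auxiliary spaces. The first is \(H_0\coloneqq\C^d\), on which \(g\) acts by its complex conjugate \(\bar g\). It will become the logical input. The second is \(Z\coloneqq\C^r\), where \(r\coloneqq2^kd^2\), with the trivial action. It will be protected by an ordinary code at the very end.

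We work in \(\mathcal H\coloneqq H_0\otimes H_{[n]}\otimes Z\). Call a vector \emph{finite} if it lies in \(H_0\otimes K_{[n]}\otimes Z\) for some finite-dimensional invariant subspaces \(K_i\subset H_i\). Write \(\Tr_i\) for the partial trace over \(H_i\), and define
\[
E_0Y\coloneqq d^{-1}I\otimes\Tr_0Y
\qquad\text{and}\qquad
E_iY\coloneqq\pr{o_i}\otimes\Tr_iY\quad(i\in[n]),
\]
with the tensor factors in their original positions. These maps are commuting idempotents. They commute with conjugation by \(G\), do not increase the trace norm \(\|\cdot\|_1\), and satisfy \(\Tr_i(1-E_i)=0\).

For \(v\in\mathcal H\) and \(T\subseteq[n]\), let \(\rho_T(v)\) be the partial trace of \(\pr v\) onto \(H_0\otimes H_T\). Define the \emph{leak} to \(T\) and its top-order part by
\[
\Delta_T(v)\coloneqq(1-E_0)\rho_T(v)
\qquad\text{and}\qquad
\Lambda_T(v)\coloneqq\prod_{i\in T}(1-E_i)\,\Delta_T(v).
\]
Expanding \(\prod_{i\in T}\bigl((1-E_i)+E_i\bigr)\), as in the Hoeffding decomposition, gives
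\begin{equation}\label{eq:hoeff}
\Delta_T(v)=\sum_{S\subseteq T}\Lambda_S(v)\otimes\bigotimes_{i\in T\setminus S}\pr{o_i}.
\end{equation}
Each factor \(1-E_i\) at most doubles the trace norm, so for \(T\in\cT\),
\begin{equation}\label{eq:lip}
\|\Lambda_T(v)-\Lambda_T(v')\|_1\le2^{k+1}\bigl(\|v\|+\|v'\|\bigr)\|v-v'\|.
\end{equation}

We seek a nonzero invariant vector with no leak to any \(T\in\cT\). To cancel a leak, we must realize its negative as the leak of a vector. The first step is to split it into the leaks of positive operators whose rank is bounded independently of the dimensions of the sites. This bound is what allows a single space \(Z\) to serve at every scale.

\begin{lemma}[Splitting lemma]\label{lem:split}
Let \(T\in\cT\), and let \(K_i\), \(i\in T\), be nonzero finite-dimensional Hilbert spaces. Let \(D\) be a Hermitian operator on \(H_0\otimes K_T\) with \(\Tr_iD=0\) for all \(i\in T\cup\{0\}\). There is a finite family \((P_x)_{x\in X}\) of positive operators on \(H_0\otimes K_T\), each of rank at most \(r\), such that \(D_x\coloneqq(1-E_0)P_x\) satisfies
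\[
\sum_xD_x=D,\qquad\Tr_iD_x=0\quad(i\in T,\ x\in X),\qquad\sum_x\Tr P_x\le r\|D\|_1.
\]
\end{lemma}

\begin{proof}
A space of dimension \(N\) carries \(N^2\) Weyl (clock and shift) unitaries \(W\), one of which is the identity, with \(N^{-2}\sum_WWYW^*=N^{-1}\Tr(Y)I\). Applying this on \(H_0\), we have \(d^2E_0\pr\phi=\sum_W\pr{W\phi}\) for all \(\phi\in H_0\otimes K_T\). Hence, for real \(\lambda\), the operator \((|\lambda|d^2E_0+\lambda)\pr\phi\) is positive and has rank at most \(d^2\).

Take a spectral decomposition \(D=\sum_a\lambda_a\pr{\phi_a}\). Let \(X\) consist of the pairs \(x=(a,(W_i)_{i\in T})\), where \(W_i\) is a Weyl unitary on \(K_i\). Put \(L\coloneqq\prod_{i\in T}(\dim K_i)^2\) and \(W_B\coloneqq\prod_{i\in B}W_i\), and define
\[
P_x\coloneqq\frac1L\sum_{B\subseteq T}\left(|\lambda_a|d^2E_0+(-1)^{|B|}\lambda_a\right)\pr{W_B\phi_a}.
\]
Then \(P_x\) is positive and has rank at most \(2^{|T|}d^2\le r\). Since \(T\) is nonempty, the signs \((-1)^{|B|}\) sum to zero, and so \(\sum_x\Tr P_x=2^{|T|}d^2\|D\|_1\le r\|D\|_1\).

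Write \(\Ad W\) for conjugation by \(W\). As \((1-E_0)E_0=0\),
\[
D_x=\frac{\lambda_a}{L}(1-E_0)\prod_{i\in T}(1-\Ad W_i)\,\pr{\phi_a}.
\]
The identity \(\Tr_i(1-\Ad W_i)=0\) gives \(\Tr_iD_x=0\). The average of \(\Ad W_i\) is the map \(E_i'\colon Y\mapsto(\dim K_i)^{-1}I\otimes\Tr_iY\). Therefore,
\[
\sum_xD_x=(1-E_0)\prod_{i\in T}(1-E_i')\,D=D,
\]
because \(E_0D=0\) and \(E_i'D=0\) for every \(i\in T\).
\end{proof}

The operators \(P_x\) need not be invariant. We restore invariance by giving every site outside \(T\) a copy of the label \(x\) and an approximate reference frame. The use of redundant frames comes from \cite{HNPS,WA,Yang}, where they make a whole code covariant. Here they are applied to a correction term, and their error is left for the next correction.

\begin{lemma}[Invariant extension lemma]\label{lem:ext}
Let \(K_i\subset H_i\), \(i\in[n]\), be nonzero finite-dimensional invariant subspaces. Let \(T\in\cT\), and let \(D\) be a Hermitian operator on \(H_0\otimes K_T\) that commutes with \(G\) and has \(\Tr_iD=0\) for all \(i\in T\cup\{0\}\). Put \(R\coloneqq[n]\setminus T\). For every \(\varepsilon>0\), there are finite-dimensional invariant subspaces \(F_j\subset K_j^\perp\), \(j\in R\), and an invariant vector \(w\in H_0\otimes K_T\otimes F_R\otimes Z\) such that
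\begin{enumerate}
\item \(\|w\|^2\le r\|D\|_1\);
\item \(\|\Lambda_T(w)-D\|_1\le\varepsilon\);
\item \(\|\Lambda_S(w)\|_1\le\varepsilon\) for every \(S\in\cT\) that does not contain \(T\).
\end{enumerate}
\end{lemma}

\begin{proof}
Take \((P_x)_{x\in X}\) from Lemma~\ref{lem:split}. Since \(P_x\) has rank at most \(\dim Z\), there is \(u_x\in H_0\otimes K_T\otimes Z\) with \(\Tr_Z\pr{u_x}=P_x\). Let \(a\coloneqq(\sum_x\|u_x\|^2)^{1/2}\), so that \(a^2\le r\|D\|_1\). Choose \(\delta>0\) with \(2^{k+3}a^2\delta\le\varepsilon\).

Each \(K_j^\perp\) still contains every irreducible representation infinitely often. By the Peter--Weyl theorem, for \(j\in R\) we may identify \(L^2(G)\otimes\C^X\) with an invariant subspace of \(K_j^\perp\), where \(G\) acts by left translation on \(L^2(G)\) and trivially on \(\C^X\).

Let \(U\) denote the representation on \(H_0\otimes K_T\). The set
\[
\left\{(g_j)_{j\in R}\in G^R\colon\|U(g_j)-U(g_l)\|<\delta\text{ for all }j,l\in R\right\}
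\]
is open, nonempty, and invariant under simultaneous left translation. Let \(\eta\) be its indicator function, normalized in \(L^2(G^R)\). For \(j\in R\), define \(w_j\in\mathcal H\) to be the following vector-valued function of \(g\in G^R\):
\[
w_j(g)\coloneqq\eta(g)\sum_{x\in X}U(g_j)u_x\otimes\ket x^{\otimes R}.
\]
It is invariant, since \(U(h)w_j(h^{-1}g)=w_j(g)\) for \(h\in G\). Moreover, \(\|w_j\|=a\) and \(\|w_j-w_l\|\le\delta a\) for all \(j,l\in R\).

The leak of \(w_j\) to a set that omits \(j\) can be computed exactly. For \(h\in G\), let \(\eta_h\in L^2(G^{R\setminus\{j\}})\) be obtained from \(\eta\) by setting \(g_j=h\). By invariance, \(\|\eta_h\|\) does not depend on \(h\), so it equals \(1\). Thus \(\xi_{h,x}\coloneqq\eta_h\otimes\ket x^{\otimes(R\setminus\{j\})}\) is a unit vector. Tracing out site \(j\) integrates over \(g_j\) and removes the cross terms between different labels. Tracing out \(Z\) as well and applying \(1-E_0\), we get
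\begin{equation}\label{eq:exact}
\Delta_{[n]\setminus\{j\}}(w_j)=\sum_{x\in X}\int_GU(h)D_xU(h)^*\otimes\pr{\xi_{h,x}}\,dh.
\end{equation}
Tracing out the rest of \(R\) in \eqref{eq:exact} gives \(\Delta_T(w_j)=\int_GU(h)DU(h)^*\,dh=D\). Since \(E_iD=0\) for \(i\in T\), also \(\Lambda_T(w_j)=D\). Tracing out any \(i\in T\) in \eqref{eq:exact} gives zero, because \(\Tr_iD_x=0\) and \(U(h)\) is a tensor product of unitaries. Hence
\begin{equation}\label{eq:zero}
\Lambda_S(w_j)=0\qquad\text{if \(j\notin S\) and \(T\not\subseteq S\)}.
\end{equation}

Fix \(l\in R\). By the Peter--Weyl theorem again, there are finite-dimensional invariant subspaces \(F_j\subset L^2(G)\otimes\C^X\) such that the orthogonal projection \(w\) of \(w_l\) onto \(H_0\otimes K_T\otimes F_R\otimes Z\) satisfies \(\|w-w_l\|\le\delta a\). The vector \(w\) is invariant and \(\|w\|\le a\), which proves (1). By \eqref{eq:lip},
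\[
\|\Lambda_S(w)-\Lambda_S(w_j)\|_1\le2^{k+1}\cdot2a\cdot2\delta a\le\varepsilon
\]
for all \(S\in\cT\) and all \(j\in R\). The case \(S=T\) is (2). For (3), use \(n\ge2k+1\) to choose \(j\notin S\cup T\), and apply \eqref{eq:zero}.
\end{proof}

\subsection{From finite vectors to a vector without leaks}

A correction on \(T\) may create leaks of comparable size on the sets that properly contain \(T\). We allow for this by giving larger sets smaller weights. Define
\[
\theta\coloneqq\frac1{2^{k+3}r|\cT|}
\qquad\text{and}\qquad
\Phi(v)\coloneqq\sum_{T\in\cT}\theta^{|T|}\|\Lambda_T(v)\|_1.
\]

\begin{lemma}[Halving lemma]\label{lem:half}
For every finite invariant \(v\in\mathcal H\), there is a finite invariant \(v'\in\mathcal H\) with
\[
\Phi(v')\le\tfrac12\Phi(v),\qquad\|v'-v\|^2\le r\theta^{-k}\Phi(v),\qquad\|v'\|\ge\|v\|.
\]
\end{lemma}

\begin{proof}
If \(\Phi(v)=0\), take \(v'=v\). Otherwise, set \(\varepsilon\coloneqq\Phi(v)/(4|\cT|^2)\) and go through the sets \(T\in\cT\) in any order. At the step for \(T\), choose finite-dimensional invariant subspaces \(K_i\ni o_i\) such that \(H_0\otimes K_{[n]}\otimes Z\) contains \(v\) and the vectors from all earlier steps. The operator \(D\coloneqq-\Lambda_T(v)\) is Hermitian, is supported on \(H_0\otimes K_T\), commutes with \(G\), and has \(\Tr_iD=0\) for \(i\in T\cup\{0\}\). Let \(w_T\) be the vector that Lemma~\ref{lem:ext} provides for it. Then
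\[
v'\coloneqq v+\sum_{T\in\cT}w_T
\]
is finite and invariant.

Fix \(S\in\cT\), and let \(y\) be either \(v\) or a vector constructed before \(w_T\). There is a site \(j\notin S\cup T\). At that site, \(y\) is supported in the space \(K_j\) used for \(T\), while \(w_T\) is supported in \(K_j^\perp\). So \(\Tr_j\ket y\bra{w_T}=0\). It follows that the summands of \(v'\) are orthogonal and that
\[
\Lambda_S(v')=\Lambda_S(v)+\sum_{T\in\cT}\Lambda_S(w_T).
\]
Orthogonality gives \(\|v'\|\ge\|v\|\) and
\[
\|v'-v\|^2=\sum_T\|w_T\|^2\le r\sum_T\|\Lambda_T(v)\|_1\le r\theta^{-k}\Phi(v).
\]

In the formula for \(\Lambda_S(v')\), the term \(T=S\) cancels \(\Lambda_S(v)\) to within \(\varepsilon\). Each term with \(T\not\subseteq S\) has trace norm at most \(\varepsilon\). For \(T\subsetneq S\), comparing \(w_T\) with \(0\) in \eqref{eq:lip} gives \(\|\Lambda_S(w_T)\|_1\le2^{k+1}\|w_T\|^2\). Thus,
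\[
\|\Lambda_S(v')\|_1\le|\cT|\varepsilon+2^{k+1}r\sum_{\emptyset\ne T\subsetneq S}\|\Lambda_T(v)\|_1.
\]
Multiply by \(\theta^{|S|}\), which is at most \(\theta^{|T|+1}\) for \(T\subsetneq S\), and sum over \(S\in\cT\):
\[
\Phi(v')\le|\cT|^2\varepsilon+2^{k+1}r|\cT|\theta\,\Phi(v)=\tfrac14\Phi(v)+\tfrac14\Phi(v).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:limit}
There is a nonzero invariant vector \(v\in\mathcal H\) with \(\Delta_T(v)=0\) whenever \(|T|\le k\).
\end{proposition}

\begin{proof}
Identify the defining representation \(\C^d\) with a subspace of \(H_1\), and fix a unit vector \(z\in Z\). The vector
\[
v_0\coloneqq\sum_{x=1}^d\ket x\otimes\ket x\otimes o_2\otimes\cdots\otimes o_n\otimes z
\]
is finite, invariant, and nonzero. Iterating Lemma~\ref{lem:half} produces invariant vectors \(v_m\) with
\[
\Phi(v_m)\le2^{-m}\Phi(v_0),\qquad\|v_{m+1}-v_m\|^2\le2^{-m}r\theta^{-k}\Phi(v_0),\qquad\|v_m\|\ge\|v_0\|.
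\]
They converge in norm to a nonzero invariant vector \(v\). By \eqref{eq:lip}, \(\Lambda_S(v)=0\) for all \(S\in\cT\). Since \(H_0\) is irreducible and \(\rho_\emptyset(v)\) commutes with \(G\), Schur's lemma gives \(\Lambda_\emptyset(v)=0\) as well. Now apply \eqref{eq:hoeff}.
\end{proof}

\subsection{The lower bound for every length}

It remains to read the vector as an encoding and to distribute \(Z\) among the sites.

\begin{lemma}[Lower bound]\label{lem:lower}
For \(d\ge2\), \(k\ge1\), and \(n\ge2k+1\), there is a \(\mathrm U(d)\)-covariant code on \(n\) sites that corrects \(k\) erasures.
\end{lemma}

\begin{proof}
Take \(v\) from Proposition~\ref{prop:limit}, scaled so that \(\|v\|^2=d\). Define \(V_0\colon\C^d\to H_{[n]}\otimes Z\) by \(v=\sum_x\ket x\otimes V_0\ket x\). As \(G\) acts on \(H_0\) by \(\bar g\), the invariance of \(v\) says that \(V_0\) is an intertwiner. For \(|T|\le k\), the equation \(\Delta_T(v)=0\) says that \(\rho_T(v)=I\otimes\sigma_T\) for a density operator \(\sigma_T\). Hence, for every bounded \(A\) on \(H_T\),
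\[
\bra yV_0^*AV_0\ket x=\Tr\bigl(\rho_T(v)\,(\ket y\bra x\otimes A)\bigr)=\delta_{xy}\Tr(\sigma_TA).
\]
In particular, \(V_0\) is an isometry.

We encode \(Z\) with a polynomial code \cite{CGL}. Choose a prime \(q>\max\{r,n\}\), label an orthonormal basis of \(Z\) by distinct elements \(z\in\mathbb F_q\), and define \(C\colon Z\to(\C^q)^{\otimes n}\) by
\[
C\ket z\coloneqq q^{-k/2}\sum_{\substack{f\in\mathbb F_q[t],\ \deg f\le k\\f(0)=z}}\ket{f(1)}\otimes\cdots\otimes\ket{f(n)}.
\]
Let \(|T|\le k\). The values of \(f\) outside \(T\), of which there are at least \(k+1\), determine \(f\). Given \(f(0)\), the values on \(T\) are uniformly distributed. Therefore \(C^*BC=q^{-|T|}\Tr(B)I\) for every operator \(B\) on \((\C^q)^{\otimes T}\).

Let \(V\coloneqq(I\otimes C)V_0\), with sites \(H_i\otimes\C^q\) and with \(G\) acting trivially on \(\C^q\). This is a \(G\)-covariant isometry. Every bounded operator on the sites in \(T\) is a finite sum of products \(A\otimes B\), and
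\[
V^*(A\otimes B)V=q^{-|T|}\Tr(B)\,V_0^*AV_0=q^{-|T|}\Tr(B)\Tr(\sigma_TA)\,I.
\]
So \eqref{eq:KL} holds with the density operator \(\sigma_T\otimes q^{-|T|}I\).
\end{proof}

\begin{proof}[Proof of the main theorem]
The code that stores the logical qudit at the first site has universal tensor powers, so every \(\tau_b(n,d)\) is at least \(0\). For \(b\ge2\), Proposition~\ref{prop:blocks} then gives \(\tau_b(n,d)=0\).

Let \(k\coloneqq\lceil n/2\rceil-1\). Lemma~\ref{lem:clone} gives \(\tau_1(n,d)\le k\). If \(n=2\), then \(k=0\), and the code just described is \(\mathrm U(d)\)-covariant. If \(n\ge3\), then \(k\ge1\) and \(n\ge2k+1\), so Lemma~\ref{lem:lower} supplies a \(\mathrm U(d)\)-covariant code that corrects \(k\) erasures. Such a code is universal. In both cases, \(\tau_1(n,d)=\lceil n/2\rceil-1\).
\end{proof}

\end{document}
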